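\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fq}{\overline{\mathbb F}_q}
\newcommand{\ii}{\mathbf i}
\newcommand{\w}{\dot w_0}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}

\title{The theorems of Goren--Oort and Andreatta--Goren\\ for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an unramified reductive group $G$ we decompose the set of $b\in G(L)$ with given Hodge points of $b\sigma$ and $(b\sigma)^2$ into strata indexed by Lusztig data. The strata of the expected codimension are irreducible and are counted by tensor product multiplicities. For good $p$ we give a formula for their generic Newton points and decide exactly on which of them the Newton point is constant. For unramified scalar restrictions of $GL_n$ all strata are smooth and irreducible, they are indexed by hives, and almost all of them lie in a single Newton stratum. For $n=2$ one recovers the formulas of Goren--Oort and Andreatta--Goren for Hilbert modular varieties.
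\end{abstract}

\section{Introduction}
Let $\mathcal M$ be the reduction modulo $p$ of a Hilbert modular variety. Goren and Oort \cite{GO} (for $p$ unramified) and Andreatta and Goren \cite{AG} (for $p$ totally ramified) cut $\mathcal M$ into smooth strata of known dimension and compared these with the Newton stratification. In the first case the generic Newton polygon of a stratum is given by an optimization problem for subsets of a cycle. In the second case the Newton polygon is even constant on each stratum.

Neupert \cite{Ne} found that both stratifications record the same group-theoretic datum: if the Frobenius of the Dieudonn\'e module is $b\sigma$, they fix the Hodge points $\mu$ of $b\sigma$ and $\lambda$ of $(b\sigma)^2$. This defines sets $H_{(\mu,\lambda),2}$ for every reductive group $G$. He proved that sufficiently many Hodge points of powers of $b\sigma$ determine the Newton point, and that two do not suffice for $SL_3$. His work leaves open what the dimension and the components of $H_{(\mu,\lambda),2}$ are, and what becomes of the two theorems on Newton polygons in higher rank.

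For minuscule $\mu$ these sets correspond to the Bruhat strata of Wedhorn \cite{We}. They are unions of Ekedahl--Oort strata, whose generic Newton points are known by work of Viehmann \cite{Vi} and Schremmer \cite{Sch}. At a ramified prime $\mu$ is in general not minuscule. Then $H_{(\mu,\lambda),2}$ is defined by congruences of high level, and those results do not apply.

In this paper we treat arbitrary $\mu$. The two Hodge points are only the side lengths of the triangle formed by a lattice and its first two Frobenius translates. We attach to the whole triangle a tuple $r$ of non-negative integers, one for each positive coroot, and obtain a finite decomposition of the Hodge stratum $H_\mu$ into locally closed sets $H^r_\mu$. For $GL_2$ the datum $r$ is equivalent to $\lambda$. The results are as follows.

\smallskip
i) The components of $H_{(\mu,\lambda),2}$ have codimension at least $\langle\rho,\mu+\sigma\mu-\lambda\rangle$ in $H_\mu$. Those of this codimension are closures of strata $H^r_\mu$, which we call full. Their number is the multiplicity of $V_\lambda$ in $V_\mu\otimes V_{\sigma\mu}$ (Theorem \ref{thm:geom}).

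ii) There is an explicit piecewise linear function $\nu^r_\mu$ of $(\mu,r)$ such that Mazur's inequality improves to $\nu(b)\preceq\nu^r_\mu$ on $H^r_\mu$. It is a maximum over closed zigzags of submodules of injective modules over a preprojective algebra. For good $p$ it is the generic Newton point of every full stratum (Theorem \ref{thm:generic}).

iii) For good $p$ the Newton point is constant on a full stratum if and only if the maximizing zigzag is unique at each break point of $\nu^r_\mu$ (Theorem \ref{thm:const}).

iv) For unramified scalar restrictions of $GL_n$, and for all $p$, every non-empty stratum is full and smooth up to perfection, and the strata are indexed by tuples of Knutson--Tao hives (Theorem \ref{thm:hives}).

v) For these groups, and for unramified scalar restrictions of even degree of arbitrary groups, the Newton point is constant on $H^r_\mu$ whenever $(\mu,r)$ avoids finitely many hyperplanes (Theorem \ref{thm:almost}). We do not know whether this holds for all $G$.

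\smallskip
Statements ii), iii) and v) are the main results. The geometry behind i) and iv) builds on work on triangles in the affine Grassmannian over $\mathbb C((t))$, where there is no Frobenius. Kamnitzer \cite{Ka} labelled the components of the variety of triangles for $GL_n$ by hives. Goncharov and Shen \cite{GS} labelled the top components for all $G$ by valuations of the coordinates of Lusztig \cite{Lu} and Fock--Goncharov \cite{FG}. Our $r$ is a pointwise version of their labels. We also use Nakajima's representations on constructible functions \cite{Na}, in the form given by Savage and Tingley \cite{ST}, and the observation that submodules maximizing a linear form are closed under sum and intersection (cf.\ \cite{BKT}, \cite{Fei}).

Section \ref{sec:strata} constructs the strata and section \ref{sec:newton} determines their Newton points. Section \ref{sec:explicit} treats the groups in iv) and v), and section \ref{sec:compare} recovers the formulas of \cite{GO} and \cite{AG}.

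\section{Definition and geometry of the strata}\label{sec:strata}
\subsection{Setting}
We use the following notation.
\begin{itemize}
\item $F$ is a finite extension of $\Q_p$ with residue field $\mathbb F_q$ and uniformizer $\pi$.
\item $L$ is the completed maximal unramified extension of $F$, with ring of integers $O$, valuation $v$ and Frobenius $\sigma$.
\item $G$ is a connected reductive group over $O_F$ with simply connected derived group. We put $K=G(O)$ and $K_m=\ker(K\to G(O/\pi^m))$.
\item $T\subset B=TU$ and $B^-=TU^-$ are defined over $O_F$, and $(x_i,y_i)_{i\in I}$ is a $\sigma$-stable pinning with simple roots $\alpha_i$. The half sum of the positive roots is $\rho$. We choose $\omega_i\in X^*(T)$ with $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$.
\item $\ii=(i_1,\dots,i_N)$ is a reduced word for the longest element $w_0$ of the Weyl group $W$. The positive coroots are $\beta_l^\vee=s_{i_N}\cdots s_{i_{l+1}}\alpha_{i_l}^\vee$.
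\item $\dot s_i=x_i(1)y_i(-1)x_i(1)$ and $\w=\dot s_{i_1}\cdots\dot s_{i_N}$. Then $\sigma(\w)=\w$, the element $\w^2$ is central of finite order, and $\w x_i(t)\w^{-1}=y_{i^*}(-t)$, where $\alpha_{i^*}=-w_0\alpha_i$.
\item $c_G$ is the maximum of $\langle\omega_i,\alpha^\vee\rangle$ over all $i$ and all coroots $\alpha^\vee$.
\end{itemize}
We have $c_G=1$ in type $A$, $c_G\le2$ for classical groups and $c_G\le6$ always. The condition $q>c_G$ used below holds if $p$ is good for $G$. If $F/\Q_p$ is totally ramified, then $(G(L),\sigma)$ is also the pair attached to $\Res_{F/\Q_p}G$ (cf.\ \cite[\S5.2]{Ne}), so the situation of \cite{AG} is included.

The Hodge point $\mu(b)$ is the dominant $\mu$ with $b\in H_\mu=K\pi^\mu K$, and $\nu(b)$ is the dominant Newton point. We write $\nu\preceq\nu'$ if $\nu'-\nu$ is a non-negative combination of simple coroots. Put
\[\mu^n(b)=\mu(b\sigma(b)\cdots\sigma^{n-1}(b)),\qquad H_{(\mu,\lambda),2}=\{b\in H_\mu\mid\mu^2(b)=\lambda\}.\]

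\begin{proposition}[{\cite{RR}; \cite[\S4]{Ne}, based on \cite[thm.~1.4]{RZ}}]\label{prop:uniform}
Only finitely many Newton points occur on $H_\mu$. The difference $\mu^n(b)-n\nu(b)$ is bounded independently of $b\in H_\mu$ and $n\ge1$.
\end{proposition}

The quotient $H_\mu/K_m$ is the perfection of a smooth irreducible variety (cf.\ \cite{Zhu}). For a union of $K_m$-cosets, words like closed, irreducible or codimension refer to its image in this quotient; they do not depend on $m\gg0$. The same convention applies to $K$, to $U(O)$ and to products.

\subsection{Pairs in general position}
For dominant $\omega\in X^*(T)$ let $\Delta_\omega$ be the regular function on $G_L$ with $\Delta_\omega(u\tau\w u')=\omega(\tau)^{-1}$ for $u,u'\in U$ and $\tau\in T$.

\begin{lemma}\label{lem:cell}
The minimum of $v(\Delta_\omega)$ on $H_\mu$ is $-\langle\omega,\mu\rangle$. The open subset where it is attained for all $\omega$ is
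\[\Omega_\mu=U(O)\,\pi^\mu T(O)\,\w\,U(O).\]
\end{lemma}
\begin{proof}
Take a $K$-stable lattice in the representation of lowest weight $-\omega$ and a primitive lowest weight vector $\xi$. Then $\Delta_\omega(g)$ is the coefficient of $\xi$ in $g\w^{-1}\xi$. This gives the lower bound, which is attained on $\Omega_\mu$. If $g$ attains it for all $\omega$, then $g=u\tau\w u'$ with $\tau\in\pi^\mu T(O)$, and $u\xi=\omega(\tau)g\w^{-1}\xi$ is integral. For regular $\omega$ this says that the flag $uB^-$ reduces to a point of the big cell, so $u\in U(O)$. The same argument for $g^{-1}$ gives $u'\in U(O)$.
\end{proof}

\begin{lemma}\label{lem:lusztig}
For $t\in\Gm^N$ put $x_\ii(t)=x_{i_1}(t_1)\cdots x_{i_N}(t_N)$ and $\eta(t)=\prod_l\beta_l^\vee(t_l)^{-1}$.\\
i) $x_\ii(t)\in U^-\w\eta(t)U^-$.\\
ii) $x_\ii:\Gm^N\to U$ is an open immersion. It pulls back the invariant volume form to $\pm\prod_lt_l^{\langle\rho,\beta_l^\vee\rangle}\,dt_l/t_l$.
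\end{lemma}
\begin{proof}
This is well known (cf.\ \cite{Lu}); we recall the argument. Part i) follows from
\[x_i(t)=y_i(t^{-1})\,\dot s_i\,\alpha_i^\vee(t)^{-1}\,y_i(t^{-1}).\]
The flags $x_{i_1}(t_1)\cdots x_{i_l}(t_l)B^-$ form a gallery of reduced type, which is determined by its ends. So $x_\ii$ is injective. Let $\mathrm{vol}_w$ be the $U^-$-invariant volume form over $\Z$ on $U^-wB^-/B^-$. The torus acts on it through $w\rho-\rho$. If $s_iw>w$, the displayed identity shows that $(t,P)\mapsto x_i(t)P$ pulls $\mathrm{vol}_{s_iw}$ back to $\pm t^{-\langle\rho,w^{-1}\alpha_i^\vee\rangle}\frac{dt}t\wedge\mathrm{vol}_w$. Hence $\mathrm{vol}_{w_0}$ pulls back to $\pm\prod t_l^{-\langle\rho,\beta_l^\vee\rangle}dt_l/t_l$. The $U$-invariant form is $\pm(2\rho)(\eta)^{-1}\mathrm{vol}_{w_0}$, because the inverses of the two forms are the extremal weight vectors among the anticanonical sections. This gives the formula, which shows that $x_\ii$ is \'etale.
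\end{proof}

Let $X^\circ\subset G_L\times G_L$ be the open set of pairs
\begin{equation}\label{eq:chart}
(g,g')=(u_0\tau\w u_0',\;u_1\tau'\w u_1')\qquad\text{with}\quad u_0'u_1=x_\ii(t),\ t\in\Gm^N.
\end{equation}
It is isomorphic to $U^3\times T^2\times\Gm^N$. The ring of regular functions on $G_L\times G_L$ is factorial, so $X^\circ$ is the complement of the zero sets of finitely many prime elements $D_a$. Every regular function without zeros on $X^\circ$ is a product of some $D_a$, a character of $G\times G$ and a constant. Each $t_l$ is a quotient of two such functions. Conversely each $D_a$ is a constant times a character of $T^2\times\Gm^N$.

The group $G^3$ acts transitively on pairs by $(g,g')(k_0,k_1,k_2)=(k_0^{-1}gk_1,k_1^{-1}g'k_2)$.

\begin{definition}
For $z\in G(L)^2$ put $h_a(z)=\min_{k\in K^3}v(D_a(zk))$. We say that $z$ is in \emph{general position} if $v(D_a(z))=h_a(z)$ for all $a$. The \emph{Lusztig datum} $r(z)\in\Z^N$ is the tuple of valuations of the coordinates $t_l$ of $zk$, where $k\in K^3$ is such that $zk$ is in general position.
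\end{definition}

The function $k\mapsto D_a(zk)$ is a power of $\pi$ times a regular function on $G_O^3$ with non-zero reduction. So the $k$ for which $zk$ is in general position form the preimage of a dense open subset of $G(\Fq)^3$. By the remarks above, $r(z)$ does not depend on the choice of $k$.

\begin{lemma}\label{lem:general}
Let $z=(g,g')\in H_\mu\times H_{\mu'}$ be in general position and $r=r(z)$. Then $z\in\Omega_\mu\times\Omega_{\mu'}$, all $r_l$ are non-negative, and $\mu(gg')=\mu+\mu'-\sum_lr_l\beta_l^\vee$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lusztig} i) we have $gg'\in U\,\tau\tau'\eta(t)\w^2\cdot\w\,U$ on $X^\circ$. So the functions $\Delta_\omega(g)$, $\Delta_\omega(g')$ and $\Delta_\omega(gg')$ have no zeros on $X^\circ$, and their valuations at $z$ are minimal on $zK^3$. Lemma \ref{lem:cell} gives the first and the last assertion.

The flags $P_l=u_0'^{-1}x_{i_1}(t_1)\cdots x_{i_l}(t_l)\w B$, for $0\le l\le N$, form the unique gallery of type $(i_1^*,\dots,i_N^*)$ from $g^{-1}B$ to $g'B$. Replacing $z$ by $z(1,k,1)$ therefore replaces $P_l$ by $k^{-1}P_l$. For $k$ in a dense open subset of $K$ the new pair is still in general position, and all $k^{-1}P_l$ lie in $U(O)\w B$. For this pair all $t_l$ are integral.
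\end{proof}

\subsection{Dimension and irreducible components}
\begin{definition}
For dominant $\mu$ and $r\in\N^N$ put
\[H^r_\mu=\{b\in H_\mu\mid r(b,\sigma(b))=r\},\qquad U_r=\{x_\ii(t)\mid v(t_l)=r_l\text{ for all }l\},\]
\[\Sigma^r_\mu=\pi^\mu T(O)\,\w\,U_r,\qquad d(r)=\sum_lr_l\langle\rho,\beta_l^\vee\rangle.\]
We call $H^r_\mu$ \emph{full} if it is non-empty of codimension $d(r)$ in $H_\mu$.
\end{definition}

\begin{theorem}\label{thm:geom}
i) For fixed $\mu$ only finitely many $H^r_\mu$ are non-empty. They are locally closed and stable under $\sigma$-conjugation by $K$. The set $H_{(\mu,\lambda),2}$ is the union of those with $\sum r_l\beta_l^\vee=\mu+\sigma\mu-\lambda$.\\
ii) $H^r_\mu$ has codimension at least $d(r)$. If it is full, then it is irreducible and contains $\Sigma^r_\mu$.\\
iii) The number of full strata in $H_{(\mu,\lambda),2}$ is the multiplicity of $V_\lambda$ in $V_\mu\otimes V_{\sigma\mu}$, where $V_\lambda$ is the irreducible representation of the dual group with highest weight $\lambda$.
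\end{theorem}
\begin{proof}
Put $\mu'=\sigma\mu$ and $Z^r=\{z\in H_\mu\times H_{\mu'}\mid r(z)=r\}$. On $H_\mu\times H_{\mu'}$ the tuples $r(z)$ and $(h_a(z))_a$ determine each other. A condition $h_a\ge c$ is closed and depends only on $z$ modulo some $K_m$. Hence $Z^r$ is locally closed. With Lemma \ref{lem:general} this proves i).

Next we remove the Frobenius. Let $Y^r=\{y\in K\mid(\pi^\mu,y\pi^{\mu'})\in Z^r\}$. Then
\[(k_1\pi^\mu k_2,k_3\pi^{\mu'}k_4)\in Z^r\iff k_2k_3\in Y^r,\qquad k_1\pi^\mu k_2\in H^r_\mu\iff k_2\sigma(k_1)\in Y^r.\]
The map $K^2\to H_\mu$ is an orbit map with connected stabilizer, and $(k_1,k_2)\mapsto(k_1,k_2\sigma(k_1))$ is an automorphism of the perfect scheme $K^2$. So $Z^r$, $Y^r$ and $H^r_\mu$ have the same codimension, and if one is irreducible then all are.

The set $U_r$ is irreducible. It is locally closed in $U(O)$, being defined by the valuations of finitely many polynomials. Let $F'/F$ be a finite unramified extension splitting $G$, with residue field $\mathbb F_{q'}$. By Lemma \ref{lem:lusztig} ii), the set $U_r\cap U(O_{F'})$ has volume $(1-1/q')^Nq'^{-d(r)}$. Thus $U_r$ has codimension $d(r)$. It follows that
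\[\Omega^r=\{z\in\Omega_\mu\times\Omega_{\mu'}\mid u_0'u_1\in U_r\}\]
is irreducible of codimension $d(r)$. By Lemma \ref{lem:general}, $Z^r\cap\Omega^r$ is the set of points of $Z^r$ in general position. It is open and dense in $Z^r$. It is closed in $\Omega^r$, since each $v(D_a)$ has a constant value $c_a$ on $\Omega^r$ and general position means $h_a\ge c_a$. So $Z^r$ has codimension at least $d(r)$, and
\begin{equation}\label{eq:full}
H^r_\mu\text{ is full}\iff\Omega^r\subset Z^r.
\end{equation}
In this case $Z^r$ is irreducible. As $(b,\sigma(b))\in\Omega^r$ for $b\in\Sigma^r_\mu$, we get ii).

Let $Y$ be the union of the $Y^r$ belonging to $\lambda$, let $d=\langle\rho,\mu+\mu'-\lambda\rangle$, and let $n_\lambda$ be the multiplicity in iii). By \cite[thm.~9.19]{KLM} (see also \cite[thm.~1.1]{Ha}), the structure constant of the spherical Hecke algebra of $G(F')$ at $(\mu,\mu';\lambda)$ is $n_\lambda q'^d+O(q'^{d-1})$. The double coset of $\mu$ consists of $q'^{\langle2\rho,\mu\rangle}(1+O(1/q'))$ cosets. So $Y\cap G(O_{F'})$ has volume $(n_\lambda+O(1/q'))q'^{-d}$. By the Lang--Weil estimate $Y$ has exactly $n_\lambda$ components of codimension $d$, and iii) follows from ii).
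\end{proof}

\begin{remark}
The decomposition may depend on $\ii$, but the closures of the full strata do not. We do not assert that these closures are unions of strata.
\end{remark}

\section{Newton points on $H^r_\mu$ for general $G$}\label{sec:newton}
Fix $\mu$ and $r$, and an even integer $P>0$ such that $\sigma^P$ acts trivially on $X_*(T)$. We will expand the matrix coefficients of $(b\sigma)^n$ as sums over zigzags of modules and show that the extremal terms cannot cancel.

\subsection{Zigzags}
Choose a simply laced Dynkin diagram $\tilde I$ that folds to the diagram of $G_L$. Thus each $i\in I$ is a set of pairwise non-adjacent vertices of $\tilde I$, and the sums $\sum_{a\in i}e_a$ and $\sum_{a\in i}f_a$ of Chevalley generators are Chevalley generators for the derived group of $G_L$. If $G$ is simply laced, take $\tilde I=I$.

Let $\Pi$ be the preprojective algebra of $\tilde I$ over $\mathbb C$. For $j\in I$ let $\mathbb I_j$ be the injective hull of the simple $\Pi$-module at one vertex of $j$. It is finite-dimensional. For a submodule $M\subset\mathbb I_j$ put
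\[\gamma(M)=\omega_j-\sum_{i\in I}\sum_{a\in i}(\dim M_a)\,\alpha_i.\]
Write $M\subset_iM'$ if $M\subset M'$ and $M'/M$ is supported on $i$; equality is allowed. For $GL_n$ the submodules of $\mathbb I_j$ are the Young diagrams in a $j\times(n-j)$ rectangle, and $\subset_i$ adds at most one box, on the $i$-th diagonal.

\begin{definition}\label{def:zigzag}
i) A \emph{zigzag} of length $n$ in $\mathbb I_j$ is a family $Z$ of submodules $M_{s,l}$, for $0\le s<n$ and $0\le l\le N$, with $M_{s,N}=M_{s+1,0}$ and
\[M_{s,l-1}\subset_{\sigma^s(i_l)^*}M_{s,l}\quad(s\text{ even}),\qquad M_{s,l}\subset_{\sigma^s(i_l)}M_{s,l-1}\quad(s\text{ odd}).\]
It goes from $M_{0,0}$ to $M_{n-1,N}$, and it is \emph{closed} if these agree. Its \emph{step vector} $m(Z)$ consists of the dimensions $m_{s,l}$ of the successive quotients. Its \emph{score} is
\[S(Z)=\sum_{s=0}^{n-1}\Big(\langle\gamma(M_{s,0}),w_0^s\sigma^s\mu\rangle-\sum_{l=1}^Nr_l\,m_{s,l}\Big).\]
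ii) $S_j(n)$ is the maximal score of a zigzag of length $n$, and $S_j$ is the maximal score of a closed zigzag of length $P$.\\
iii) $\nu^r_\mu$ is the element of $\frac1P\sum_{s<P}\sigma^s\mu+\sum_i\Q\alpha_i^\vee$ with
\[\langle\omega_j,\nu^r_\mu\rangle=S_j/P\qquad\text{for all }j\in I.\]
iv) $(\mu,r)$ is \emph{rigid} if, for every $j$ with $\langle\alpha_j,\nu^r_\mu\rangle>0$, only one closed zigzag of length $P$ in $\mathbb I_j$ has score $S_j$.
\end{definition}

The score depends only on dimension vectors, so $S_j$ is a maximum of finitely many linear forms in $(\mu,r)$.

\begin{lemma}\label{lem:lattice}
i) The maximal score of a closed zigzag of length $mP$ is $mS_j$. If it is attained only once for $m=1$, then it is attained only once for every $m$.\\
ii) $S_j(mP)-mS_j$ is bounded independently of $m$.\\
iii) Consider the zigzags of maximal score among those of length $n$ from $M$ to $M'$. Each vertex of the convex hull of their step vectors comes from exactly one of them.
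\end{lemma}
\begin{proof}
The termwise intersection $Z\cap Z'$ and sum $Z+Z'$ of two zigzags are zigzags, and
\[m(Z\cap Z')+m(Z+Z')=m(Z)+m(Z'),\qquad S(Z\cap Z')+S(Z+Z')=S(Z)+S(Z').\]
So the maximizers in i), and those in iii), are closed under both operations.

In i) there are thus a smallest and a largest maximizer. Both are invariant under the cyclic shift by $P$, so they are repetitions of closed zigzags of length $P$. This proves i).

In iii) suppose that $m(Z)=m(Z')$ is a vertex. Then $Z\cap Z'$ and $Z+Z'$ have this step vector too. Both start at $M$, so their terms have the same dimensions. Hence $Z=Z'$.

Every $i\in I$ occurs in $\ii$. So one can add any simple submodule of $\mathbb I_j/M$ at an even $s$, and remove any simple quotient of $M$ at an odd $s$. Hence each zigzag of length $mP$ can be closed up through $0$ by a zigzag of bounded length divisible by $P$. Now ii) follows from i).
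\end{proof}

\subsection{Matrix coefficients}
Let $\mathcal F_j$ be the space of $L$-valued constructible functions on the complex variety of submodules of $\mathbb I_j$. Integrals are taken with respect to the Euler characteristic. For $a\in\tilde I$ let $(e_a\phi)(M)$, resp.\ $(f_a\phi)(M)$, be the integral of $\phi(M')$ over all $M'\subset M$, resp.\ $M'\supset M$, for which the quotient is the simple module at $a$. By \cite[prop.~6.7]{ST} these operators define an action of the Lie algebra of type $\tilde I$. We have interchanged the roles of $e_a$ and $f_a$ in loc.\ cit., so functions supported at $M$ have weight $-\gamma(M)$ for our group.

There are only finitely many weights, so $\mathcal F_j$ is a union of finite-dimensional representations. We obtain an action of $G(L)$ with $(\tau\phi)(M)=\gamma(M)(\tau)^{-1}\phi(M)$ for $\tau\in T(L)$ and
\[(x_i(t)\phi)(M)=\int_{M'\subset_iM}t^{\dim M/M'}\phi(M'),\qquad(y_i(t)\phi)(M)=\int_{M\subset_iM'}t^{\dim M'/M}\phi(M').\]
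The set of all $\gamma(M)$ is $W$-stable, so it lies in the convex hull of $W\omega_j$. This has two consequences. First, all entries of step vectors are at most $c_G$. Second, since $K$ preserves the $O$-valued functions,
\begin{equation}\label{eq:norm}
\langle\omega_j,\mu(g)\rangle=-\min\{v((g\phi)(M))\mid M\subset\mathbb I_j,\ \phi\in\mathcal F_j\text{ with values in }O\}.
\end{equation}
We write $\delta_M$ for the characteristic function of the point $M$.

A \emph{word} of length $n$ is an element $\Gamma=g_0\cdots g_{n-1}\w^{-n}$ with $g_s=\tau_s\w x_{\sigma^s\ii}(t_s)\in\sigma^s(\Sigma^r_\mu)$.

\begin{lemma}\label{lem:word}
i) For $b\in H^r_\mu$ and $n\ge1$ there is a word $\Gamma$ of length $n$ with $\mu^n(b)=\mu(\Gamma)$.\\
ii) For every word $\Gamma$ of length $n$,
\[(\Gamma\phi)(M)=\int_Z\Gamma_Z\,\phi(M_{n-1,N}),\qquad\Gamma_Z=\prod_s\gamma(M_{s,0})(w_0^s\tau_s)^{-1}\prod_l\big((-1)^{s+1}t_{s,l}\big)^{m_{s,l}},\]
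where $Z$ runs through the zigzags of length $n$ starting at $M$. Moreover $v(\Gamma_Z)=-S(Z)$.
\end{lemma}
\begin{proof}
i) Choose $k_0,\dots,k_{n+1}\in K$ such that $(b,\sigma(b))\cdot\sigma^{-s}(k_s,k_{s+1},k_{s+2})$ is in general position for $0\le s<n$. These are finitely many dense open conditions. By Lemma \ref{lem:general} we have $k_s^{-1}\sigma^s(b)k_{s+1}=u_s\tau_s\w u_s'\in\Omega_{\sigma^s\mu}$ with $u_s'u_{s+1}\in\sigma^s(U_r)$. Take $g_s=\tau_s\w u_s'u_{s+1}$.

ii) Move all factors $\w$ to the right. This replaces $\tau_s$ by $w_0^s\tau_s$, and for even $s$ it replaces each $x_i(t)$ by $y_{i^*}(-t)$. Now apply the formulas for the action.
\end{proof}

For $\zeta\in(\Fq^\times)^N$ let $b_\zeta=\pi^\mu\w\,x_\ii(\pi^{r_1}[\zeta_1],\dots,\pi^{r_N}[\zeta_N])\in\Sigma^r_\mu$, where brackets denote Teichm\"uller lifts. Let $\Gamma_n(\zeta)$ be the word with $g_s=\sigma^s(b_\zeta)$. Suppose that there are zigzags of length $n$ from $M$ to $M'$, and let $S$ be their maximal score. Put
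\[\psi_n^{M,M'}(\zeta)=\pi^S\,(\Gamma_n(\zeta)\delta_{M'})(M)\bmod\pi.\]

\begin{lemma}\label{lem:nocancel}
Assume $q>c_G$. Then $\psi_n^{M,M'}$ is a polynomial in $\zeta$ with at least as many monomials as the polytope in Lemma \ref{lem:lattice} iii) has vertices. In particular it is not zero.
\end{lemma}
\begin{proof}
The zigzags of score $S$ with step vector $(m_{s,l})$ contribute
\[\pm\chi\cdot\prod_l\zeta_l^{\sum_sm_{s,l}q^s},\]
where $\chi$ is the Euler characteristic of the variety they form. Since $0\le m_{s,l}\le c_G<q$, different step vectors give different monomials. At a vertex we have $\chi=1$.
\end{proof}

\subsection{The generic Newton point}
\begin{theorem}\label{thm:generic}
i) Every $b\in H^r_\mu$ satisfies $\nu(b)\preceq\nu^r_\mu$, and $\langle\omega_j,\mu^n(b)\rangle\le S_j(n)$ for all $j$ and $n$.\\
ii) Assume that $H^r_\mu$ is full and $q>c_G$. Then each of these inequalities is an equality on a dense open subset of $H^r_\mu$. In particular $\nu^r_\mu$ is the generic Newton point of $H^r_\mu$.
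\end{theorem}
\begin{proof}
The bound on $\mu^n(b)$ follows from Lemma \ref{lem:word} and \eqref{eq:norm}. Divide it by $n=mP$ and let $m$ grow. Proposition \ref{prop:uniform} and Lemma \ref{lem:lattice} ii) give $\langle\omega_j,\nu(b)\rangle\le S_j/P$. As $\nu^r_\mu-\nu(b)$ lies in the span of the coroots, this proves i).

In the situation of ii), $H^r_\mu$ is irreducible and contains all $b_\zeta$. Let $M$ and $M'$ be the ends of a zigzag of score $S_j(n)$. By Lemma \ref{lem:nocancel} there is a $\zeta$ with $\psi_n^{M,M'}(\zeta)\ne0$, and then $\langle\omega_j,\mu^n(b_\zeta)\rangle=S_j(n)$. The locus where this maximal value is attained is open, hence dense.

If $b$ lies in these loci for $n=mP$ and all $j$, then $|\nu(b)-\nu^r_\mu|\le C/m$, with $C$ independent of $b$ and $m$. Only finitely many Newton points occur, so $\nu(b)=\nu^r_\mu$ once $m$ is large.
\end{proof}

\subsection{Strata inside a Newton stratum}
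\begin{theorem}\label{thm:const}
i) If $(\mu,r)$ is rigid, then $\nu(b)=\nu^r_\mu$ for all $b\in H^r_\mu$.\\
ii) Assume that $H^r_\mu$ is full and $q>c_G$. If the Newton point is constant on $H^r_\mu$, then $(\mu,r)$ is rigid.
\end{theorem}
\begin{proof}
Write $\nu=\nu^r_\mu$.

i) Let $\langle\alpha_j,\nu\rangle>0$, and let $M$ be the first term of the maximizing closed zigzag in $\mathbb I_j$. By Lemmas \ref{lem:lattice} i) and \ref{lem:word} ii), every word $\Gamma$ of length $mP$ satisfies $v((\Gamma\delta_M)(M))=-mS_j$. So $\langle\omega_j,\mu^{mP}(b)\rangle\ge mS_j$, and hence $\langle\omega_j,\nu(b)\rangle=\langle\omega_j,\nu\rangle$. Thus $\nu-\nu(b)$ is a non-negative combination of the $\alpha_i^\vee$ with $\langle\alpha_i,\nu\rangle\le0$. It pairs non-positively with these $\alpha_i$, because $\nu(b)$ is dominant. So its square for a $W$-invariant scalar product is at most $0$, and it vanishes.

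ii) By Theorem \ref{thm:generic} all $b_\zeta$ have Newton point $\nu$. Suppose that $\langle\alpha_j,\nu\rangle>0$ and that $Z\ne Z'$ are closed zigzags of length $P$ and score $S_j$, starting at $M$ and $M'$. Put $\psi_m=\psi_{mP}^{M,M}$. We obtain a contradiction by counting the monomials of $\psi_m$. Note that every non-zero submodule of $\mathbb I_j$ contains the socle. So the weight $-\omega_j$ has multiplicity one in $\mathcal F_j$, and all other weights are $\ge\alpha_j-\omega_j$.

\textbf{Step 1: For some $m$, two closed zigzags of length $mP$ and score $mS_j$ start at $M$.}\\
This is clear if $M=M'$. Otherwise take $m$ large, and consider the $2\times2$ matrix with entries $(\Gamma_{mP}(\zeta)\delta_{M_2})(M_1)$, where $M_1,M_2\in\{M,M'\}$. By Lemma \ref{lem:nocancel} we can choose $\zeta$ such that both diagonal entries have valuation $-mS_j$. The determinant is a matrix coefficient of $\bigwedge^2\mathcal F_j$. By Proposition \ref{prop:uniform} its valuation is at least
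\[\langle\alpha_j-2\omega_j,\mu^{mP}(b_\zeta)\rangle=-2mS_j+mP\langle\alpha_j,\nu\rangle+O(1)>-2mS_j.\]
So the product of the other two entries has valuation $-2mS_j$. Hence there are zigzags of length $mP$ from $M$ to $M'$ and back whose scores add up to $2mS_j$. Their concatenation differs from the $2m$-fold repetition of $Z$.

\textbf{Step 2: The number of monomials of $\psi_m$ tends to infinity.}\\
By Lemma \ref{lem:lattice} iii) the two zigzags of Step 1 can be chosen with different step vectors. Concatenate $h$ blocks, each equal to either of them, and fill up with copies of $Z$. This shows that for large $m$ the polytope belonging to $\psi_m$ has dimension at least $h$. So it has more than $h$ vertices, and Lemma \ref{lem:nocancel} applies.

\textbf{Step 3: This number is bounded along a subsequence.}\\
Let $V\subset\mathcal F_j$ be the subrepresentation generated by $\delta_M$, and $d=\dim V$. Let $\Lambda\subset V$ be the $O$-span of all $\pi^{mS_j}\Gamma\delta_M$, where $m\ge0$ and $\Gamma$ is a word of length $mP$. It is bounded by Lemma \ref{lem:lattice} ii). It spans $V$, because the words of length $P$ are Zariski dense in $G$. By Lemma \ref{lem:lattice} i), evaluation at $M$ maps $\Lambda$ to $O$.

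Let $A_m(\zeta)$ be the endomorphism of $\Lambda/\pi\Lambda$ induced by $\pi^{mS_j}\Gamma_{mP}(\zeta)$. Its entries are polynomials in $\zeta$, since a polynomial over $L$ that is integral at all Teichm\"uller points has integral coefficients. The polynomial $\psi_m$ is a fixed linear function of $A_m$, and
\[A_{m+m'}(\zeta)=A_m(\zeta)\,A_{m'}(\zeta^{q^{mP}}).\]
Let $\sigma^P$ act on $V$ through the values of functions. The operator $\pi^{S_j}\Gamma_P(\zeta)\sigma^P$ preserves $\Lambda$. Its slopes are the numbers $P\langle\omega_j+\gamma,\nu\rangle$, where $\gamma$ runs through the weights of $V$. So the multiplicity of the slope $0$ is independent of $\zeta$ and at most one. For $m\ge d$ this multiplicity is the rank of $A_m(\zeta)$. As $\psi_m\ne0$, the rank is one for all $\zeta$.

Over the factorial ring of Laurent polynomials we can therefore write $A_d=a\,a'$, with a column $a$ and a row $a'$. The function $a'(\zeta)\,a(\zeta^{q^{dP}})$ has no zero on the torus, because $A_{2d}$ has none. So it is a monomial. Consequently $A_{hd}(\zeta)$ is a monomial times $a(\zeta)\,a'(\zeta^{q^{(h-1)dP}})$. The number of monomials of $\psi_{hd}$ is thus bounded independently of $h$, which contradicts Step 2.
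\end{proof}

\section{Results for $GL_n$ and for scalar restrictions}\label{sec:explicit}
In this section $F'/F$ is unramified of degree $f$.

\subsection{Hives}
For $GL_n$ we use the word $\ii=(1,\dots,n-1,\,1,\dots,n-2,\,\dots,\,1)$ and write
\[x_\ii(t)=X_1\cdots X_{n-1},\qquad X_c=x_1(t_{n-c,c})\,x_2(t_{n-c-1,c})\cdots x_{n-c}(t_{1,c}).\]
For $u\in U$ and $a+c\le n$, let $p_{a,c}(u)$ be the minor in the last $c$ columns and the rows $n-a-c+1,\dots,n-a$.

\begin{lemma}\label{lem:minors}
For $u=x_\ii(t)$ we have $p_{a,c}(u)=\prod_{a'\le a,\,c'\le c}t_{a',c'}$. This monomial divides, in $\Z[t]$, every $c\times c$ minor of $u$ in the last $c$ columns and the first $n-a$ rows.
\end{lemma}
\begin{proof}
Such a minor is a sum over families of $c$ disjoint paths from the row indices to the column indices, where the factor $x_i(t)$ allows a step from height $i$ to height $i+1$ with weight $t$. The $s$-th highest path must be at height $n-s+1$ after $X_s$, since later factors do not reach this height. During one factor $X_s$ no path can reach the height at which the next higher path entered that factor. By induction, the $s$-th path therefore enters $X_s$ at height at most $n-a-s+1$. So it picks up $t_{1,s}\cdots t_{a,s}$. For $p_{a,c}$ there is no room for other steps.
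\end{proof}

For $a,c\ge1$, expansion along the first row gives
\begin{equation}\label{eq:triangular}
p_{a,c}(u)=u_{n-a-c+1,\,n-c+1}\;p_{a,c-1}(u)+(\text{terms in entries further down or further right}).
\end{equation}
Hence any non-zero values of these minors determine a unique $u$, which lies in the image of $x_\ii$.

View a pair $z=(g,g')$ as a triple of bases $(A,E,C)$, namely the columns of $g^{-1}$, $1$ and $g'$. As in \cite{FG} put
\[D_{a,c}=\det(A_1,\dots,A_a,E_1,\dots,E_e,C_1,\dots,C_c),\qquad a+e+c=n.\]
These functions are $U^3$-invariant. In the coordinates \eqref{eq:chart} we get
\begin{equation}\label{eq:D}
D_{a,c}=\pm(\tau_1\cdots\tau_a)^{-1}\,\tau'_{n-c+1}\cdots\tau'_n\;p_{a,c}(u_0'u_1).
\end{equation}
So $X^\circ$ is the locus where no $D_{a,c}$ vanishes. A pair is in general position if and only if each $v(D_{a,c})$ takes its minimum $h(a,c)$ on the $K^3$-orbit. Thus $h(a,c)$ is the least valuation of a determinant of $a$, $e$ and $c$ vectors from the three lattices spanned by the bases; this is the function used in \cite{Ka}. For $z\in H_\mu\times H_{\mu'}$ with Lusztig datum $r$ we have
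\begin{equation}\label{eq:hive}
h(a,c)=-(\mu_1+\dots+\mu_a)+(\mu'_{n-c+1}+\dots+\mu'_n)+\sum_{a'\le a,\,c'\le c}r_{a',c'}.
\end{equation}
In particular $r_{a,c}=h(a,c)+h(a-1,c-1)-h(a-1,c)-h(a,c-1)$. We call a function on the triangle $a+e+c=n$ a \emph{hive} if these differences are non-negative after every permutation of $(a,e,c)$. Up to sign this is the notion of \cite{KT}. A hive is convex along each side.

\begin{proposition}\label{prop:hive}
Let $\mu$, $\mu'$ and $r$ be given. Define $h$ by \eqref{eq:hive}, and $Z^r$ and $\Omega^r$ as in the proof of Theorem \ref{thm:geom}. If $Z^r\ne\emptyset$, then $h$ is a hive. If $h$ is a hive, then $\Omega^r\subset Z^r$.
\end{proposition}
\begin{proof}
Permuting the three bases gives another pair. Its determinants are those of the original pair, permuted, up to signs and a common factor. So the first claim follows from Lemma \ref{lem:general}.

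Let $h$ be a hive. Let $\mathcal T$ be the set of triples of bases with $v(D_{a,c})=h(a,c)$ for all $a,c$, and such that the base change matrix between any two of the bases lies in some $\Omega_\lambda$. This definition is symmetric in the three bases.

We first check that $\Omega^r\subset\mathcal T$. For $(g,g')\in\Omega^r$ the permuted pairs $(g^{-1},gg')$ and $(gg',g'^{-1})$ lie in $X^\circ$. Their coordinates $t$ are integral because $h$ is a hive. Writing $gg'=u_2\tau''\w u_2'$, we see that $u_0^{-1}u_2$ and $u_2'u_1'^{-1}$ are integral. Hence $u_2$ and $u_2'$ are integral. Finally $v(\tau'')$ is dominant by convexity along the third side.

Now let $(A,E,C)\in\mathcal T$. The computation giving \eqref{eq:D}, together with Lemma \ref{lem:minors}, shows that $D_{a,c}(A,E,C)$ divides every determinant obtained from it by replacing $E_1,\dots,E_e$ with other members of $E$. So $v(D_{a,c}(A,Ek,C))\ge h(a,c)$ for all $k\in K$. Equality holds for all $a,c$ on an open set containing $1$, and there $(A,Ek,C)\in\mathcal T$ by Lemma \ref{lem:cell}. By symmetry the same holds for $A$ and $C$.

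The closure of $\{k\in K^3\mid(Ak_0,Ek_1,Ck_2)\in\mathcal T\}$ is therefore stable under each of the three factors $K$. So this set is dense, and it contains a $k$ that puts the triple in general position. Hence the minima of the $v(D_{a,c})$ on the orbit are the $h(a,c)$, and the triple lies in $Z^r$.
\end{proof}

For $G=\Res_{F'/F}GL_n$ we have $G_L=GL_n^f$, and we use the word above in each factor. With $\mu'=\sigma\mu$, formula \eqref{eq:hive} attaches $f$ functions to $(\mu,r)$.

\begin{theorem}\label{thm:hives}
Let $G=\Res_{F'/F}GL_n$. Then $H^r_\mu$ is non-empty if and only if these $f$ functions are hives. In this case it is full. Moreover, for $m\gg0$, the variety $H^r_\mu/K_m$ is covered by open subsets isomorphic to the perfection of a product of copies of $\Gm$ and $\mathbb A^1$.
\end{theorem}
\begin{proof}
The first two assertions follow from Proposition \ref{prop:hive} and \eqref{eq:full}. The $b\in H^r_\mu$ for which $(b,\sigma(b))$ is in general position form the open subset
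\[H^\circ=\{u\tau\w u'\in\Omega_\mu\mid u'\sigma(u)\in U_r\}.\]
We claim that its $\sigma$-conjugates under $K$ cover $H^r_\mu$. Let $z=(b,\sigma(b))$. In each factor, the reduction of $\pi^{-h(a,c)}\det(k_1)D_{a,c}(z(k_0,k_1,k_2))$ is a non-zero polynomial of degree at most one in each matrix entry of $k_0,k_1,k_2$. The substitution $k_s=\sigma^s(k)$ sends distinct monomials of this kind to distinct monomials. So $z(k,\sigma k,\sigma^2k)$ is in general position for some $k$, which proves the claim.

We have $\Omega_\mu/K_m\cong U(O)/\pi^\mu(U\cap K_m)\pi^{-\mu}\times B(O/\pi^m)$. After replacing the coordinate $u'$ by $u'\sigma(u)$, it remains to describe the image of $U_r$ in $U(O/\pi^m)$. Choose the entries of an element of $U_r$ one at a time, starting from the lower right. By \eqref{eq:triangular} the condition on each entry is that it lies in $\vartheta+\pi^\delta O^\times$. Here $\delta\ge0$ is constant, and $\vartheta$ is a rational function of the earlier entries whose denominator has constant valuation. It is integral because $U_r\subset U(O)$. For $m\gg0$ the first $\delta+1$ Teichm\"uller digits of $\vartheta$ depend only on the earlier entries modulo $\pi^m$. Subtracting this truncation of $\vartheta$ from each entry identifies the image of $U_r$ with $\prod\pi^\delta O^\times/\pi^m$.
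\end{proof}

\subsection{Constancy of the Newton point on almost all strata}
For $G=\Res_{F'/F}GL_n$ fix one factor of $G_L$. Let $\mu^{(s)}$ and $r^{(s)}$ be the parts of $\mu$ and $r$ that $\sigma^s$ moves into this factor. Let $\mathsf w$ be the antidiagonal permutation matrix, and put
\[\mathsf b=\prod_{s=0}^{f-1}\varepsilon^{\mu^{(s)}}\,\mathsf w\;x_\ii(\varepsilon^{r^{(s)}})\in GL_n(\Q((\varepsilon))).\]

\begin{theorem}\label{thm:almost}
Let $G=\Res_{F'/F}G_0$, where $G_0=GL_n$ or $f$ is even.\\
i) There are finitely many hyperplanes in $X_*(T)_\Q\times\Q^N$ outside which every $(\mu,r)$ is rigid, so that $H^r_\mu$ lies in one Newton stratum.\\
ii) Among the non-empty strata with $|\mu|\le R$, the proportion on which the Newton point is not constant is $O(1/R)$.\\
iii) If $G_0=GL_n$, the entries of $f\nu^r_\mu$ in the chosen factor are the valuations of the eigenvalues of $\mathsf b$.
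\end{theorem}
\begin{proof}
\textbf{Case 1: $G_0=GL_n$.} Take $P=2f$ and $j$ in the chosen factor. Then $\mathcal F_j$ is $\bigwedge^{n-j}\otimes\det^{-1}$, and the $\delta_M$ form its standard basis. The element $\mathsf w$ permutes this basis up to a common sign, and $\mathsf wx_i(t)\mathsf w=y_{n-i}(t)$. As in Lemma \ref{lem:word} we get
\[\tr(\mathsf b^{2m}\mid\mathcal F_j)=\sum_Z\varepsilon^{-S(Z)},\]
summed over the closed zigzags of length $mP$. This has valuation $-mS_j$ for all $m$. So $-S_j$ is the least valuation of an eigenvalue of $\mathsf b^2$ on $\mathcal F_j$, which proves iii).

Let $\langle\alpha_j,\nu^r_\mu\rangle>0$. By iii), only one eigenvalue of $\mathsf b$ on $\mathcal F_j$ has the least valuation. So the leading coefficient of $\tr(\mathsf b^2\mid\mathcal F_j)$, which counts the maximizing zigzags, is the square of that of $\tr(\mathsf b\mid\mathcal F_j)$. Up to a common sign, the latter trace is a sum of terms $\varepsilon^{\ell(\mu,r)}$ over closed families of paths, where each $\ell$ is a linear form. The coefficients of $\mu^{(0)}$ in $\ell$ give the starting points of the family, and the coefficients of $r$ give its steps. So these forms are pairwise distinct. Wherever their values are distinct, the leading coefficient is $\pm1$. This proves i).

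\textbf{Case 2: $f$ is even.} Write $G_L=G'\times G''$, where $\sigma$ interchanges the two factors. If $(\mu,r)$ is not rigid, there are closed zigzags $Z\subsetneq Z'$ of length $P$ in some $\mathbb I_j$ with the same score. We may assume that $j$ belongs to $G'$. It suffices to show that the linear form $\ell=S(Z')-S(Z)$ in $(\mu,r)$ is not zero, as only finitely many such forms occur.

Put $d_{s,l}=\dim M'_{s,l}/M_{s,l}$. Evaluate $\ell$ at $r=0$ and at the half sum of the positive coroots of $G'$, resp.\ $G''$. The result is $-\sum_{s\text{ even}}d_{s,0}$, resp.\ $\sum_{s\text{ odd}}d_{s,0}$. So we may assume that all $d_{s,0}$ vanish. Let $l$ be minimal such that some $d_{s,l}$ is non-zero. The coefficient of $r_l$ in $\ell$ is $-\sum_s(-1)^sd_{s,l}$. Only those $s$ contribute for which $\sigma^s(i_l)$ belongs to $G'$, and they all have the same parity. So this coefficient is not zero.

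It remains to prove ii). Write $\sum r_l\beta_l^\vee=\sum n_i\alpha_i^\vee$. If each $n_i$ is at most $\langle\alpha_i,\mu\rangle$ and at most $\langle\alpha_i,\sigma\mu\rangle$, then the multiplicity in Theorem \ref{thm:geom} iii) is given by Kostant's partition function. So all these strata are full. Their indices include all lattice points of a non-empty open cone. On the other hand $r=O(|\mu|)$ for every non-empty stratum. So ii) follows from i) by counting lattice points.
\end{proof}

\subsection{$GL_3$ and $GL_4$}
Let $f=1$. For $GL_3$ one finds
\[\tr\mathsf b=\varepsilon^{\mu_2}+\varepsilon^{\lambda_3-\mu_3},\qquad\tr\mathsf b^{-1}=\varepsilon^{-\mu_2}+\varepsilon^{\mu_1-\lambda_1}.\]
So the whole set $H_{(\mu,\lambda),2}$ lies in one Newton stratum unless $\lambda_1=\mu_1+\mu_2$ or $\lambda_3=\mu_2+\mu_3$. The counterexample in \cite[\S5.5]{Ne} has $\mu=(2,-1,-1)$ and $\lambda=(1,1,-2)$, which lies on these walls.

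For $GL_4$ the finer invariant $r$ matters. Let $\mu=\lambda=(2,1,-1,-2)$ and consider the two hives whose non-zero entries $r_{a,c}$ are
\[r_{1,1}=r_{1,2}=r_{2,1}=1,\qquad\text{resp.}\qquad r_{1,1}=r_{1,3}=r_{3,1}=1,\ r_{2,2}=2.\]
The traces of $\mathsf b$ on $\bigwedge^1,\bigwedge^2,\bigwedge^3$ have valuations $(0,0,0)$, resp.\ $(-1,0,-1)$. So one component of $H_{(\mu,\mu),2}$ is basic, while another has generic Newton point $(1,0,0,-1)$.

\section{Comparison with the Hilbert modular case}\label{sec:compare}
Let $G=\Res_{F'/F}GL_2$, $P=2f$ and $\mu^{(s)}=(e_s,0)$. Here $r$ is a tuple of integers $r_s=r^{(s)}$ and is equivalent to $\lambda$. The hive condition reads $0\le r_s\le\min(e_s,e_{s+1})$. The module $\mathbb I_j$ is simple. To a closed zigzag attach the set $J\subset\Z/2f\Z$ consisting of the even $s$ with $M_{s,0}\ne0$ and the odd $s$ with $M_{s,0}=0$. This is a bijection onto the \emph{spaced} subsets, that is, those without two consecutive elements. By Definition \ref{def:zigzag} the smaller slope of $\nu^r_\mu$ is
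\begin{equation}\label{eq:gl2}
\frac1{2f}\;\min_{J\text{ spaced}}\Big(\sum_{s\in J}e_s+\sum_{s,\,s+1\notin J}r_s\Big).
\end{equation}

\subsection{The formula of Goren and Oort}
Here $F=\Q_p$ and all $e_s$ are $1$. By \cite[\S6.1]{Ne}, $r$ is the characteristic function of the type $\tau\subset\Z/f\Z$, for a suitable numbering of the embeddings. Let $\tilde\tau$ be the preimage of $\tau$ in $\Z/2f\Z$.

The minimum in \eqref{eq:gl2} is the largest size of a spaced subset of $\tilde\tau$. Indeed, the elements $s$ of such a subset give disjoint pairs $\{s,s+1\}$, and each pair contributes at least $1$. Conversely, let $J$ consist of the successors of the first, third, fifth, \dots\ element of each maximal run in $\tilde\tau$; if $\tilde\tau$ is the whole cycle, take every second element.

So the generic slope is $\frac12$ if $\tau=\Z/f\Z$. Otherwise it is $\frac1f$ times the largest size of a spaced subset of $\tau$. This is the formula of \cite[thm.~5.4.11]{GO}.

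\subsection{The formula of Andreatta and Goren}
Here $f=1$ and $F/\Q_p$ is totally ramified of degree $g$. By \cite[\S6.2]{Ne}, the stratum with invariants $(j,n)$ corresponds to $\mu=(g-j,j)$ and $r=n-j$. After the central shift by $j$, formula \eqref{eq:gl2} gives the smaller slope $\min(n,g/2)$. If $n<g/2$, the only minimizing set is $J=\emptyset$. Otherwise there is no break point. So every $(\mu,r)$ is rigid. Dividing by $g$ gives the constant slope $\min(\frac ng,\frac12)$ of \cite[thm.~9.2]{AG}.

\end{document}
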